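\documentclass[reqno]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
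\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title[Edge universality for noncentral covariance matrices]
{A Short Proof of Edge Universality for Noncentral Sample Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncentral sample covariance matrices, matrix Dyson equation, edge universality}
\subjclass[2020]{Primary 60B20; Secondary 15B52}

\begin{document}

\begin{abstract}
Let $Y=A+\Sigma^{1/2}X$, where $A$ and $\Sigma$ are deterministic and $X$ has
independent centered entries. Hu, Hu and Bai proved that the largest eigenvalue of
$YY^\top$ has Tracy--Widom fluctuations when the rightmost edge is regular, whether
or not $AA^\top$ commutes with $\Sigma$. We give a short proof of this theorem that
needs only thirteen moments of the entries. A congruence brings the edge into a
normal form, which we connect to the GOE by direct interpolation. The only a priori
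resolvent estimate concerns Gaussian matrices at the edge. We use no stability
theory for the matrix Dyson equation, no eigenvalue rigidity and no earlier
universality theorem.
\end{abstract}

\maketitle

\section{Introduction}

The largest eigenvalue of a sample covariance matrix is a basic statistic for
detecting structure in high-dimensional data. We study it for the data matrix
\[
 Y=A+\Sigma^{1/2}X\in\R^{M\times N},
\]
which has an arbitrary bounded mean $A$ and an arbitrary well-conditioned population
covariance $\Sigma$. The main result of Hu, Hu and Bai
\cite[Theorem~2.11 and Corollary~2.12]{HHB} is that the largest eigenvalue of
$YY^\top$ obeys the Tracy--Widom law if the rightmost spectral edge is regular.
This paper gives a simpler proof of that result.

\para{Main difficulty}
When $AA^\top$ and $\Sigma$ do not commute, the limiting spectrum is governed by a
matrix Dyson equation (MDE) that is not flat. The proof in \cite{HHB} therefore
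builds a regularity and stability theory for this equation. It then proves optimal
local laws by three high-moment cumulant expansions and a multiscale bootstrap, and
deduces rigidity. Finally it adds a small Gaussian component, locates the random edge
of the resulting free convolution, invokes the edge universality of rectangular Dyson
Brownian motion \cite{DY1,DY2}, and removes the Gaussian component.

\para{Main contributions}
We show that the Tracy--Widom law can be reached without these steps.
Theorem~\ref{thm:main} has the same regularity condition, centering and scaling as in
\cite{HHB}, and a weaker moment assumption. Besides It\^o calculus and integration by
parts, we quote two facts: the existence of the solution of the MDE, which is needed
to state the theorem, and the Tracy--Widom limit for the GOE. No result of \cite{HHB}
is used. The full-range local laws and the rigidity estimates of \cite{HHB} are of
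independent interest; we neither need nor reprove them.

\para{Related works}
The case $A=0$ is treated in \cite{LS2,KY}, and the case $\Sigma=I$ with diagonal or
Gaussian data in \cite{ZLP}. Closest in method is the work of Lee and Schnelli
\cite{LS1}. They introduced the interpolation from a deformed matrix to the GOE with a
moving edge and scale, and the cancellations called optical theorems.
Subsection~\ref{sub:deform} is a basis-free version of their argument. Variance
profiles were interpolated in \cite{SX}. The gain from an observable orthogonal to the
unstable direction, used in Subsection~\ref{sub:var}, is familiar from eigenstate
thermalisation \cite{CEH}. Section~\ref{sec:ll} uses the method of characteristics
\cite{HL,vSW,AH}, and the description of an extreme edge by a positive matrix goes back
to Lehner \cite{Leh}. Section~\ref{sec:comp} is a Green function comparison
\cite{EYY} with isotropic resummation \cite{EKS}. Transferring a resolvent bound from
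the Gaussian case is an idea of Knowles and Yin \cite{KY}, and Tao and Vu \cite{TV}
placed cutoffs inside the test function. Another route to the Tracy--Widom law, based
on local laws and a uniqueness theorem for loop equations, was recently found by
Bourgade and Huang \cite{BH}.

\para{Strategy of proof}
The event $\{\lambda_1<E\}$ says that a block matrix is positive definite, so it is
invariant under congruence. We use this freedom to whiten the noise and to make the
unstable direction of the MDE equal to the identity. The model is then described by one
positive matrix $P$, and commutativity plays no further role. We detect positivity with
a combination of log-determinants whose derivatives involve only four resolvents, all
at the edge. Rigidity is therefore not needed.

For Gaussian entries, one stopping time argument shows that these resolvents are close
to $P$. One integration by parts identity then lets us deform the variance profile to a
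constant and $P$ to the identity, which is the GOE. For general entries we put the
resolvent bound into the test function as a cutoff, so that it never has to be proved
beforehand.

\para{Organization}
Section~\ref{sec:main} states the theorem and deduces it from four propositions. These
are proved, in order, in Sections~\ref{sec:edge}--\ref{sec:comp}.

\para{Notation and conventions}
Put $L=M+N$, $J=\diag(I_M,-I_N)$ and $\avg R=L^{-1}\Tr R$. We write $\|R\|$ and
$\|R\|_F$ for the operator and Frobenius norms, $\Im R=(R-R^*)/2\ii$, and
$R_{xy}=x^\top Ry$ for $x,y\in\R^L$. An index $a$ stands for the basis vector $e_a$.
Constants in $\lesssim$, $\sim$ and $O(\cdot)$ do not depend on $N$. An event holds
\emph{with high probability} if its complement has probability $O(L^{-D})$ for every
$D$. We write $Z\prec\zeta$ or $Z=O_\prec(\zeta)$ if, for every $\xi>0$,
$|Z|\le L^\xi\zeta$ with high probability. For a matrix, $R=O_\prec(\zeta)$ means
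$R_{xy}\prec\zeta$ uniformly in deterministic unit vectors $x,y$. All random variables
to which we apply this notation are bounded by a power of $L$, so these bounds pass to
expectations.

\section{Main results}\label{sec:main}

\subsection{Model and assumptions}
Let $\lambda_1$ be the largest eigenvalue of $YY^\top$.

\begin{assumption}\label{ass}
The real matrices $A$ and $\Sigma>0$ are deterministic, $M\sim N$, and
$\|A\|+\|\Sigma\|+\|\Sigma^{-1}\|\lesssim1$. The entries of $X$ are real and
independent, with $\E X_{ij}=0$, $\E X_{ij}^2=N^{-1}$ and
$\E|\sqrt NX_{ij}|^{13}\lesssim1$.
\end{assumption}

\subsection{Deterministic approximation and the regular edge}
For $\zeta\in\C^+$ consider the equation
\begin{equation}\label{eq:sym}
 -\widehat\Pi^{-1}=\zeta I+
 \begin{pmatrix}
 N^{-1}(\Tr\widehat\Pi_{22})\,\Sigma&-A\\
 -A^\top&N^{-1}(\Tr\Sigma\widehat\Pi_{11})\,I_N
 \end{pmatrix}.
\end{equation}
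By \cite{HRS} and \cite[Proposition~2.1]{AEK}, it has a unique solution with
$\Im\widehat\Pi>0$, and $\widehat\Pi(\zeta)=\int(x-\zeta)^{-1}V(\dd x)$ for a positive
semidefinite matrix-valued measure $V$ of total mass $I$ and uniformly bounded support.
Uniqueness gives $\widehat\Pi^\top=\widehat\Pi$ and
$\widehat\Pi(\zeta)=-J\widehat\Pi(-\bar\zeta)^*J$, so $V_{11}$ and $V_{22}$ are even.
As in \cite{HHB}, for $z=\zeta^2\in\C^+$ define
\[
 \Pi(z)=\begin{pmatrix}\zeta\widehat\Pi_{11}&\widehat\Pi_{12}\\
 \widehat\Pi_{21}&\zeta^{-1}\widehat\Pi_{22}\end{pmatrix},\qquad
 m(z)=\frac1N\Tr\Pi_{22},\qquad g(z)=\frac1N\Tr\Sigma\Pi_{11}.
\]
Then $\Pi$ solves the MDE
\begin{equation}\label{eq:mde}
 -\Pi(z)^{-1}=\begin{pmatrix}I_M+m\Sigma&-A\\-A^\top&(z+g)I_N\end{pmatrix}.
\end{equation}
The function $m$ is the Stieltjes transform of the image $\nu$ of $N^{-1}\Tr V_{22}$
under $x\mapsto x^2$. Likewise, $g+N^{-1}\Tr\Sigma$ is the Stieltjes transform of the
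image of $x^2N^{-1}\Tr\Sigma V_{11}(\dd x)$. Put $E_+=\sup\supp\nu$, and let $m(E_+)$,
$g(E_+)$ be the limits of $m$, $g$ at $E_++\ii0$.

\begin{definition}\label{def:reg}
The edge $E_+$ is \emph{regular} if, for a constant $\tau_0>0$, the smallest singular
value of $AA^\top-(E_++g(E_+))(I_M+m(E_+)\Sigma)$ is at least $\tau_0$.
\end{definition}

At a regular edge the density of $\nu$ is $(c_{\rm edge}+o(1))\sqrt{E_+-E}$ as
$E\uparrow E_+$. Set $\gamma_+=(\pi c_{\rm edge})^{2/3}$. The existence of $m(E_+)$,
$g(E_+)$ and $c_{\rm edge}$ is verified in Section~\ref{sec:edge}.

\subsection{Edge universality}
Let $\mu_1^{\rm GOE}$ be the largest eigenvalue of an $N\times N$ GOE matrix with
off-diagonal variance $N^{-1}$. By \cite{TW}, $N^{2/3}(\mu_1^{\rm GOE}-2)$ converges
weakly to a law with continuous distribution function $F_1$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold and let $E_+$ be regular. Then, for every $r\in\R$,
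\[
 \lim_{N\to\infty}\PP\big(\gamma_+N^{2/3}(\lambda_1-E_+)\le r\big)=F_1(r).
\]
Consequently, if $\|F\|_\infty+\|F'\|_\infty\lesssim1$, then
\[
 \E F\big(\gamma_+N^{2/3}(\lambda_1-E_+)\big)
 -\E F\big(N^{2/3}(\mu_1^{\rm GOE}-2)\big)\longrightarrow0 .
\]
\end{theorem}

\subsection{Reduction to four propositions}
For $s\in[0,1]$, let $H_s$ be the real symmetric $L\times L$ matrix whose upper
triangular entries are independent centered Gaussians of variance
$(1+\delta_{ab})(1-sJ_{aa}J_{bb})/L$. Thus $H_0$ is a GOE matrix, and $H_1$ has zero
diagonal blocks. Put $\varsigma_I=1$, $\varsigma_J=-s$ and
\[
 \cS_s[R]=\avg RI-s\avg{JR}J .
\]
The map $\cS_s$ preserves positivity, since $\cS_s[R]$ is diagonal with entries
$\avg{(I\pm sJ)R}$. With $B$ ranging over $\{I,J\}$, every deterministic $R$ satisfies
\begin{equation}\label{eq:cov}
 \E[H_sRH_s]=\cS_s[R]+\frac1L\sum_B\varsigma_BBR^\top B,\qquad
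 \E[\Tr(RH_s)H_s]=\frac1L\sum_B\varsigma_BB(R+R^\top)B .
\end{equation}

We call $(P,s)$ \emph{critical} if $P$ is deterministic and real symmetric,
$I\lesssim P\lesssim I$, and $\cS_s[P^2]=I$. The last condition means that
$\avg{P^2}=1$ and $s\avg{JP^2}=0$. We write
\[
 \mu=\avg{P^3}\sim1,\qquad \kappa=\avg{JPJP}\ge0 .
\]
Fix $r,v\in\R$. For a critical pair and a real symmetric matrix $H$, define
\begin{equation}\label{eq:T}
 T=T(r,v)=P^{-1}+\cS_s[P]+\mu^{1/3}L^{-2/3}(rI-svJ)-H .
\end{equation}
The random matrix of interest is
\[
 H_X=\sigma\begin{pmatrix}0&X\\X^\top&0\end{pmatrix},\qquad\sigma=\sqrt{2N/L}.
\]
Its entries have the same means and variances as those of $H_1$.

\begin{proposition}[Normal form]\label{prop:nf}
Under the hypotheses of Theorem~\ref{thm:main}, there is a critical pair $(P,1)$ such
that, with $H=H_X$ and for every $r$,
\[
 \gamma_+N^{2/3}(\lambda_1-E_+)<r\quad\Longleftrightarrow\quad T(r,r)>0 .
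\]
\end{proposition}

Fix the scales
\[
 \eps=\tfrac1{100},\qquad\eta=L^{-2/3-\eps},\qquad
 \psi=(L\eta)^{-1}=L^{-1/3+\eps},\qquad\vartheta=L^{\eps/2}\psi .
\]
For $k\in\{\pm1,\pm2\}$ let $G_k=(T+\ii k\mu^{1/3}\eta)^{-1}$. Equivalently,
\begin{equation}\label{eq:G}
 G_k=(P^{-1}+\cS_s[P]+Z_k-H)^{-1},\qquad Z_k=z_kI-sv'J,
\end{equation}
where $z_k=\mu^{1/3}(rL^{-2/3}+\ii k\eta)$ and $v'=\mu^{1/3}vL^{-2/3}$. Note that
$\|Z_k\|+\eta\lesssim\psi^2$. The matrices $G_k$ are symmetric, $\|G_k\|\lesssim\eta^{-1}$,
and the Ward identity gives
\begin{equation}\label{eq:ward}
 \|G_kx\|^2\lesssim\eta^{-1}|\Im(G_k)_{xx}|,\qquad x\in\R^L .
\end{equation}

To count the negative eigenvalues of $T$, put
\[
 \varphi(x)=\frac1\pi\big(2\arg(x+\ii)-\arg(x+2\ii)\big),\qquad
 \cN=\cN(P,s,H)=\Tr\varphi\Big(\frac T{\mu^{1/3}\eta}\Big).
\]
Since $\varphi'(x)=-6/(\pi(x^2+1)(x^2+4))$, the function $\varphi$ decreases from $1$ to
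$0$. Moreover $\varphi(0)=1/2$, and $\varphi(x)\lesssim x^{-1}(1+x^2)^{-1}$ for $x>0$.
With $c_{\pm1}=\pm1/(\pi\ii)$ and $c_{\pm2}=\mp1/(2\pi\ii)$ we have
\begin{equation}\label{eq:N}
 \cN=\sum_kc_k\Tr\log(T+\ii k\mu^{1/3}\eta),\qquad\sum_kc_k=\sum_kkc_k=0 .
\end{equation}
Finally, fix a smooth $f:\R\to[0,1]$ that equals $1$ on $(-\infty,\frac14]$ and $0$ on
$[\frac12,\infty)$.

\begin{proposition}[Gaussian local law]\label{prop:ll}
If $(P,s)$ is critical and $H=H_s$, then $G_k-P=O_\prec(\psi)$. The bound is uniform in
$s$, and depends on $P$ only through the constants in $I\lesssim P\lesssim I$.
\end{proposition}

\begin{proposition}[Gaussian interpolation]\label{prop:gauss}
If $(P,1)$ is critical, then
\[
 \E f(\cN(P,1,H_1))-\E f(\cN(I,0,H_0))=O_\prec(L\psi^4)=o(1).
\]
\end{proposition}

\begin{proposition}[Comparison]\label{prop:comp}
If $(P,1)$ is critical and Assumption~\ref{ass} holds, then
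\[
 \E f(\cN(P,1,H_X))-\E f(\cN(P,1,H_1))=o(1).
\]
Moreover, for $H=H_X$ we have $|\Im\avg{G_1}|\le\vartheta$ with probability $1-o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider either $(P,1,H_X)$, with $P$ from Proposition~\ref{prop:nf}, or $(I,0,H_0)$.
Fix $\delta>0$. If $T(r,v)$ is not positive definite, then $\cN(r,v)\ge1/2$. If it is
positive definite, then $T(r+\delta,v)\ge\delta L^\eps\mu^{1/3}\eta$. In that case the
decay of $\varphi$ gives, with $G_1$ taken at $(r+\delta,v)$,
\[
 \cN(r+\delta,v)\lesssim\delta^{-1}L^{-\eps}\,\eta\,|\Im\Tr G_1|
 =\delta^{-1}L^{-\eps}\psi^{-1}|\Im\avg{G_1}| .
\]
By Proposition~\ref{prop:comp} or~\ref{prop:ll}, the right side is at most
$\delta^{-1}L^{-\eps/2}$ with probability $1-o(1)$. Hence
\begin{equation}\label{eq:sand}
 \E f(\cN(r,v))\le\PP(T(r,v)>0)\le\E f(\cN(r+\delta,v))+o(1).
\end{equation}
For $(I,0,H_0)$ we have $T=(2+rL^{-2/3})I-H_0$, so the middle term tends to $F_1(r)$.
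In this case, therefore, $F_1(r-\delta)-o(1)\le\E f(\cN(r,v))\le F_1(r)+o(1)$ for all
$r,v$. Propositions~\ref{prop:gauss} and~\ref{prop:comp} carry these two bounds over to
$(P,1,H_X)$. Now \eqref{eq:sand} and Proposition~\ref{prop:nf} give
\[
 F_1(r-\delta)-o(1)\le\PP\big(\gamma_+N^{2/3}(\lambda_1-E_+)<r\big)\le F_1(r+\delta)+o(1).
\]
Since $F_1$ is continuous, both assertions follow on letting $\delta\downarrow0$.
\end{proof}

\section{Analysis at the regular spectral edge}\label{sec:edge}

This section proves Proposition~\ref{prop:nf}. The implicit function theorem is applied
only at fixed $N$, so no uniform stability estimate is required.

\begin{proof}[Proof of Proposition~\ref{prop:nf}]
\emph{Positivity.}
Multiply \eqref{eq:sym} by $\widehat\Pi$ and subtract the traces of the two diagonal
blocks. This gives $\zeta(\Tr\widehat\Pi_{11}-\Tr\widehat\Pi_{22})=N-M$. Hence
$\Tr V_{11}=\Tr V_{22}$ away from $0$, and $V$ is supported in
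$[-\sqrt{E_+},\sqrt{E_+}]$. Thus $\Pi$ extends analytically to real $E>E_+$, where it
is real and negative definite. By \eqref{eq:mde}, at such $E$,
\[
 m<0,\quad g<0,\quad I+m\Sigma>0,\quad E+g>0,\quad(E+g)(I+m\Sigma)-AA^\top>0 .
\]
So the monotone functions $m$ and $g$ stay bounded as $E\downarrow E_+$. By dominated
convergence in their Stieltjes representations, their limits are $m(E_+)$ and $g(E_+)$.
Regularity now gives $(E_++g)(I+m\Sigma)-AA^\top\ge\tau_0$ at $E_+$. Since
$0\le I+m\Sigma\le I$, also $E_++g\ge\tau_0$. Block inversion of \eqref{eq:mde} shows
that $\Pi(E_+)$ exists and $I\lesssim-\Pi(E_+)\lesssim I$.

\emph{Criticality.}
Put $Q(z)=-\diag(\Sigma^{1/2},I_N)\Pi(z)\diag(\Sigma^{1/2},I_N)$ and
\[
 D(z)=\begin{pmatrix}\Sigma^{-1}&-\Sigma^{-1/2}A\\-A^\top\Sigma^{-1/2}&zI_N\end{pmatrix}.
\]
The MDE becomes
\begin{equation}\label{eq:Q}
 Q=\big(D(z)+\diag(mI_M,gI_N)\big)^{-1},\qquad
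 m+N^{-1}\Tr Q_{22}=0,\qquad g+N^{-1}\Tr Q_{11}=0 .
\end{equation}
At $z=E_+$ let $a_j=N^{-1}\Tr Q_{jj}^2\sim1$ and $b=N^{-1}\Tr Q_{12}Q_{21}$. Applying
Cauchy--Schwarz to the two matrices $Q^{1/2}(I\pm J)Q^{1/2}$ gives $b\le\sqrt{a_1a_2}$.
Regard \eqref{eq:Q} as two equations for $(m,g)$. Their Jacobian determinant at $E_+$ is
$(1-b)^2-a_1a_2$. If it were nonzero, $m$ would continue analytically through $E_+$ with
real values on the real axis, contradicting $E_+\in\supp\nu$. So
$1-b=\pm\sqrt{a_1a_2}$, and $b\le\sqrt{a_1a_2}$ forces
\[
 b+\sqrt{a_1a_2}=1 .
\]
Set
\[
 u=(a_2/a_1)^{1/8},\quad U=\diag(uI_M,u^{-1}I_N),\quad
 P(z)=\sigma^{-1}UQ(z)U,\quad P=P(E_+),\quad\beta=\sigma u^2/2 .
\]
The diagonal blocks of $P^2$ have traces $\sigma^{-2}N(u^4a_1+b)$ and
$\sigma^{-2}N(u^{-4}a_2+b)$. Both equal $L/2$, so $(P,1)$ is critical. Since
$\cS_1[R]=\frac2L\diag((\Tr R_{22})I_M,(\Tr R_{11})I_N)$, equation \eqref{eq:Q} yields
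\begin{equation}\label{eq:Pz}
 P(z)^{-1}+\cS_1[P(z)]=\sigma U^{-1}D(z)U^{-1}=P^{-1}+\cS_1[P]+w(I-J),
\end{equation}
where $w=\beta(z-E_+)$.

\emph{The square-root coefficient.}
Let $z\downarrow E_+$ along the real axis. Put $\Delta=P(z)-P$, $x=\avg\Delta-w$ and
$y=w-\avg{J\Delta}$; these all tend to $0$. By \eqref{eq:Pz},
$\Delta=(P^{-1}-xI-yJ)^{-1}-P$. Expanding, and using $\avg{P^2}=1$ and $\avg{JP^2}=0$,
we obtain two real analytic equations:
\[
 w=\avg\Delta-x=\mu x^2+O(|xy|+y^2+|x|^3),\qquad
 w=y+\avg{J\Delta}=(1+\kappa)y+O(x^2+y^2).
\]
They determine $y$ and $w$ as analytic functions of $x$, with $y=O(x^2)$ and
$w=\mu x^2+O(x^3)$. Therefore
\[
 m(z)-m(E_+)=-\frac LN\beta\avg{(I-J)\Delta}=-\frac LN\beta(x+y)
\]
is a convergent real power series in $\sqrt w$, with leading term
$\pm(L/N)\beta\sqrt{w/\mu}$. This representation continues to $\C^+$ near $E_+$, where
$\Im m>0$ selects the plus sign. Stieltjes inversion gives the square-root behavior of
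the density, with $\pi c_{\rm edge}=(L/N)\beta^{3/2}\mu^{-1/2}$. In other words,
\begin{equation}\label{eq:gamma}
 \gamma_+N^{2/3}=\beta\mu^{-1/3}L^{2/3}.
\end{equation}

\emph{The event.}
By the Schur complement, $\lambda_1<E$ if and only if
$\left(\begin{smallmatrix}I&-Y\\-Y^\top&E\end{smallmatrix}\right)>0$. Congruence by
$\diag(\Sigma^{-1/2},I_N)$ turns this into $D(E)-\sigma^{-1}H_X>0$. As
$U^{-1}H_XU^{-1}=H_X$, it is also equivalent to $\sigma U^{-1}D(E)U^{-1}-H_X>0$. For
$E=E_++r/(\gamma_+N^{2/3})$, the last matrix is $T(r,r)$, by the second equality in
\eqref{eq:Pz} and by \eqref{eq:gamma}.
\end{proof}

\section{Local law for the Gaussian model}\label{sec:ll}

\begin{proof}[Proof of Proposition~\ref{prop:ll}]
\emph{The flow.}
Fix a small $\xi>0$, write $\cS=\cS_s$, and put $\theta=L^{-1/3+\xi}$. Let $H(t)$,
$0\le t\le1$, be a matrix Brownian motion with $H(0)=0$ and $H(1)=H_s$. Define
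\[
 R_0=\big(P^{-1}+(1+\ii)\theta\big)^{-1},\qquad
 D_t=R_0^{-1}+t\cS[R_0],\qquad R_t=(D_t-H(t))^{-1}.
\]
For a constant $c>0$ we have
$-\Im R_0=\theta((P^{-1}+\theta)^2+\theta^2)^{-1}\le\theta(1-c\theta)P^2$. Since
$\cS[P^2]=I$, it follows that
\[
 \Im D_t\ge\chi_t:=\theta\big(1-t(1-c\theta)\big),\qquad
 \chi_1=c\theta^2,\qquad-\dot\chi_t=(1-o(1))\theta .
\]
Thus $\|R_t\|\le\chi_t^{-1}$ and $\chi_tR_t^*R_t\le-\Im R_t$. Also
$R_0=P-(1+\ii)\theta P^2+O(\theta^2)$, so criticality gives
\begin{equation}\label{eq:D1}
 \|D_1-P^{-1}-\cS[P]\|\lesssim\theta^2 .
\end{equation}
Put $U_t=\cS[R_t-R_0]$. By It\^o's formula and \eqref{eq:cov},
\[
 \dd R=R\,\dd H\,R+R\big(U+L^{-1}(R-sJRJ)\big)R\,\dd t .
\]
For a real matrix $W\ge0$, put $y_t=-\Im\Tr WR_t$. Then
$\|W^{1/2}R_t\|_F^2=\|R_tW^{1/2}\|_F^2\le y_t/\chi_t$. Hence the drift of $\Tr WR_t$ and
the rate of its quadratic variation are bounded, respectively, by
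\begin{equation}\label{eq:rates}
 \Big(\|U_t\|+\frac2{L\chi_t}\Big)\frac{y_t}{\chi_t}
 \qquad\text{and}\qquad\frac4L\|R_tWR_t\|_F^2 .
\end{equation}

\emph{The two traces.}
Let $h_t=L^{-1}\chi_t^{-1-\xi}$. Then $\log L/(L\chi_t)=o(h_t)$ and
$h_t\le h_1=o(\theta)$, uniformly in $t$. Let $\tau$ be the first time at which
$\|U_t\|=h_t$, or $\tau=1$ if there is none. Take $W=(I\pm sJ)/L$, so that $\|U_t\|$ is
the larger of the two numbers $|\Tr W(R_t-R_0)|$. For $t\le\tau$ we have
$y_t\le\theta+h_t$, so the integrated drift is at most
\[
 (1+o(1))\int_0^t\frac{-\dot\chi_{t'}}{L\chi_{t'}^{2+\xi}}\,\dd t'
 \le\frac{1+o(1)}{1+\xi}\,h_t .
\]
Moreover $\|R_tWR_t\|_F^2\le\|R_t\|^2\|W\|y_t/\chi_t\lesssim\theta/(L\chi_t^3)$. So the
quadratic variation up to time $t\wedge\tau$ is $O((L\chi_t)^{-2})$. Apply the
exponential martingale inequality on each of the $O(\log L)$ intervals over which
$\chi_t$ halves. With high probability, the martingale part is at most
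$\log L/(L\chi_t)=o(h_t)$ for all $t\le\tau$. On this event $\|U_\tau\|<h_\tau$, and
hence $\tau=1$.

\emph{Quadratic forms.}
Take $W=xx^\top$ for a real unit vector $x$. Stop at $\tau$, or earlier if
$|(R_t-R_0)_{xx}|$ reaches $\theta$. Until then $y_t\lesssim\theta$, and
$\|R_tWR_t\|_F^2=\|R_tx\|^4\lesssim\theta^2/\chi_t^2$. By \eqref{eq:rates}, the
integrated drift is $O(h_1)=o(\theta)$, and the quadratic variation is
$O(1/(L\theta))=O(L^{-3\xi}\theta^2)$. So with high probability the process is not
stopped before time $1$, and
\[
 |(R_1-P)_{xx}|\lesssim\theta,\qquad\|R_1x\|^2\lesssim\theta/\chi_1\lesssim\theta^{-1}.
\]

\emph{Change of spectral parameter.}
The matrix $\Delta=G_k^{-1}-R_1^{-1}$ has norm $O(\theta^2)$, by \eqref{eq:G} and
\eqref{eq:D1}. From $G_k=R_1-R_1(\Delta-\Delta G_k\Delta)R_1$ we get, with high
probability,
\[
 |(G_k-P)_{xx}|\lesssim\theta+\Big(\theta^2+\frac{\theta^4}\eta\Big)\frac1\theta
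 \lesssim\frac{\theta^3}\eta=L^{3\xi}\psi .
\]
Since $\xi$ is arbitrarily small, polarization completes the proof.
\end{proof}

\section{Edge universality for the Gaussian model}\label{sec:gauss}

This section proves Proposition~\ref{prop:gauss}. Throughout, $(P,s)$ is critical and
$H=H_s$. We abbreviate $f^{(j)}(\cN)$ to $f^{(j)}$.

\subsection{Integration by parts}
A \emph{chain} of length $n\ge1$ is a product
\[
 K=\eta^{n-1}G_{k_1}B_1G_{k_2}\cdots B_{n-1}G_{k_n},\qquad B_j\in\{I,J\}.
\]
Put $K^\circ=K-P$ if $n=1$, and $K^\circ=K$ otherwise. For $B\in\{I,J\}$, the associated
\emph{loop} is
\[
 \ell_B(K)=\psi^{-1}\avg{BK^\circ}=\eta\Tr BK^\circ .
\]
A \emph{weight} $\omega$ is a product of one factor $f^{(j)}$ and finitely many loops. A
\emph{term} is a matrix $\E[\omega K]$. It is \emph{marked} if $J$ occurs in $K$ or in a
loop of $\omega$. The lengths and the numbers of factors are bounded in all that follows.
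We have
\begin{equation}\label{eq:size}
 K^\circ=O_\prec(\psi),\qquad\ell_B(K)\prec1,\qquad\omega\prec1 .
\end{equation}
For $n=1$ the first bound is Proposition~\ref{prop:ll}. For $n\ge2$ it follows from
$|K_{xy}|\lesssim\eta\|G_{k_1}x\|\|G_{k_n}y\|$ and \eqref{eq:ward}. The other two bounds
follow from the first.

\begin{lemma}\label{lem:ibp}
Put $\Gamma=0$ if $n=1$. If $n\ge2$, write $K=\eta G_{k_1}B_1K'$ and put
$\Gamma=\eta PB_1K'$. Then
\begin{equation}\label{eq:ibp}
 \E[\omega K^\circ]=\E[\omega(\Gamma-PZ_{k_1}K)]
 +\psi\sum_B\varsigma_BPB\big(\E[\omega\ell_B(K)G_{k_n}]+\cR_B\big).
\end{equation}
Here $\cR_B$ is a linear combination, with bounded coefficients, of boundedly many terms
whose chains have length at least two. These terms are marked if $\E[\omega K]$ is
marked. The term $\cR_I$ contains no $J$ if $\E[\omega K]$ contains none. In particular,
\begin{equation}\label{eq:first}
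 \E[\omega K^\circ]=\psi\sum_B\varsigma_B\E[\omega\ell_B(K)]PBP+O_\prec(\psi^2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:G}, $G_k=P+P(H-\cS_s[P]-Z_k)G_k$. Hence
$K^\circ=\Gamma+P(H-\cS_s[P]-Z_{k_1})K$. Let $K_{\le j}$ be the chain formed by the first
$j$ resolvents of $K$, and $K_{\ge j}$ the chain that starts at its $j$th resolvent. The
derivative of $K$ in a direction $\widetilde H$ is
$\sum_jK_{\le j}\widetilde HK_{\ge j}$. Write the derivative of $\omega$ as
$\Tr(\nabla\omega\,\widetilde H)$. Gaussian integration by parts, \eqref{eq:cov} and
$L^{-1}=\psi\eta$ give
\begin{multline}\label{eq:stein}
 \E[\omega(H-\cS_s[P])K]\\
 =\psi\sum_B\varsigma_BB\,\E\Big[\omega\sum_{j=1}^n
 \big(\ell_B(K_{\le j})+\eta K_{\le j}^\top B\big)K_{\ge j}
 +\eta(\nabla\omega+\nabla\omega^\top)BK\Big].
\end{multline}
The gradient $\nabla\omega$ is computed by the product rule from
\[
 \nabla f^{(j)}=-f^{(j+1)}\sum_kc_kG_k,\qquad
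 \nabla\ell_B(K)=\sum_j\eta K_{\ge j}BK_{\le j}.
\]
It is therefore a combination of weights times chains. In \eqref{eq:stein}, the only
summand with a chain of length one is $\omega\ell_B(K)G_{k_n}$. Every factor $J$ of
$\omega$ or $K$ survives in every summand, and a new one arises only from $B=J$. This
proves \eqref{eq:ibp} and the claims about $\cR_B$. Finally, \eqref{eq:first} follows from
\eqref{eq:size} and $\|Z_k\|+\eta\lesssim\psi^2$.
\end{proof}

\subsection{Removal of the variance profile}\label{sub:var}
Here $P$ is fixed with $\avg{P^2}=1$ and $\avg{JP^2}=0$, and $s$ varies in $[0,1]$.

\begin{lemma}\label{lem:J}
For all $k,l$ and every fixed $j$,
\begin{gather*}
 \E[f'\avg{JG_k^\circ}]\prec\psi^2,\qquad\E[f'\avg{JG_k^\circ}^2]\prec\psi^4,\\
 \E[f^{(j)}\avg{JG_kJG_l}]=\frac\kappa{1+s\kappa}\,\E f^{(j)}+O_\prec(L\psi^4).
\end{gather*}
\end{lemma}

\begin{proof}
Apply $\psi^{-1}\avg{J\,\cdot\,}$ to \eqref{eq:first}. As $\avg{JP^2}=0$, we get
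$(1+s\kappa)\E[\omega\ell_J(K)]\prec\psi$ for all $\omega$ and $K$. This contains the
first claim. By cyclicity of the trace, every loop in which $J$ occurs has the form
$\ell_J(K)$. Thus $\E\omega\prec\psi$ whenever $J$ occurs in $\omega$. By
\eqref{eq:first}, every marked term then satisfies
\[
 \E[\omega K^\circ]=O_\prec(\psi^2),\qquad\E[\omega K]=O_\prec(\psi).
\]
Insert these bounds into the right side of \eqref{eq:ibp}, and apply
$\avg{J\,\cdot\,}$ again. For marked terms this gives
\begin{equation}\label{eq:marked}
 (1+s\kappa)\E[\omega\avg{JK^\circ}]=\E[\omega\avg{J\Gamma}]+O_\prec(\psi^3).
\end{equation}
For the second claim, take $\omega=f'\ell_J(G_k)$ and $K=G_k$, so that $\Gamma=0$. For the
third, take $\omega=f^{(j)}$ and $K=\eta G_kJG_l$. Then
$\avg{J\Gamma}=\eta\kappa+O_\prec(\psi^3)$, and we divide \eqref{eq:marked} by
$\eta=(L\psi)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:var}
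Uniformly in $s\in(0,1)$, we have $\frac{\dd}{\dd s}\E f(\cN(P,s,H_s))\prec L\psi^4$.
\end{lemma}

\begin{proof}
The second derivative of $f(\cN)$ in a direction $\widetilde H$ is
\[
 f''\Big(\sum_kc_k\Tr G_k\widetilde H\Big)^2
 -f'\sum_kc_k\Tr G_k\widetilde HG_k\widetilde H .
\]
The parameter $s$ enters through the covariance \eqref{eq:cov} and through the summand
$-s(\avg{JP}+v')J$ of $T$. By the Gaussian interpolation formula, the derivative in the
statement equals
\[
 \sum_kc_k\E\Big[f'\Big(\frac L2\avg{JG_k}^2-L(\avg{JP}+v')\avg{JG_k}
 +\frac12\avg{JG_kJG_k}\Big)\Big]-\sum_{k,l}c_kc_l\E[f''\avg{JG_kJG_l}].
\]
Since $\sum_kc_k=0$, we may drop any summand that does not depend on $k$. So the first two
summands in the parentheses may be replaced by
$\frac L2\avg{JG_k^\circ}^2-Lv'\avg{JG_k^\circ}$. Now apply Lemma~\ref{lem:J} and
$|v'|\lesssim\psi^2$. The leading terms in the third estimate of that lemma do not depend
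on $k$, and drop out as well.
\end{proof}

\subsection{Removal of the deformation}\label{sub:deform}
Now $s=0$ and $\avg{P^2}=1$. Then $Z_k=z_kI$, only $B=I$ contributes to \eqref{eq:ibp},
and we consider only terms without $J$.

\begin{lemma}\label{lem:opt}
Let $\alpha_k=\E[f'(\avg{G_k^\circ}-z_k)]$. For some scalars $\beta_k$,
\begin{equation}\label{eq:opt}
 \E[f'G_k^\circ]=\alpha_kP^2+\beta_kP^3
 +\mu^{-1}\big(z_k\alpha_k-L^{-1}\E f'\big)P^4+O_\prec(\psi^4).
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ have length $n\le2$. Put $e=-z_{k_1}$ if $n=1$, and $e=\eta$ if $n=2$. The first
summand on the right of \eqref{eq:ibp} is $e(\E\omega)P^2+O_\prec(\psi^3)$. Apply
\eqref{eq:first} to each term in the second summand. For some scalar $b$ we obtain
\[
 \E[\omega K^\circ]=\big(\E[\omega\avg{K^\circ}]+e\,\E\omega\big)P^2+bP^3+O_\prec(\psi^3).
\]
Take the normalized trace. Since $\avg{P^2}=1$, it yields $b\mu+e\,\E\omega\prec\psi^3$.
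Hence, for some scalar $a$,
\begin{equation}\label{eq:second}
 \E[\omega K^\circ]=aP^2-\mu^{-1}e(\E\omega)P^3+O_\prec(\psi^3).
\end{equation}
On the other hand, \eqref{eq:stein} with $\omega=f'$ and $K=G_k$ gives the exact identity
\[
 \E[f'G_k^\circ]=P\,\E\Big[f'(\avg{G_k^\circ}-z_k)G_k+\frac1Lf'G_k^2
 -\frac2L\sum_lc_lf''G_lG_k\Big].
\]
Each of the three summands is $\psi$ times a bounded combination of terms with $n\le2$, so
\eqref{eq:second} evaluates it up to $O_\prec(\psi^4)$. Only the first has a multiple of
$P$, namely $\alpha_kP$. The three coefficients of $P^3$ are $z_k\alpha_k/\mu$,
$-\E f'/(L\mu)$ and a multiple of $\sum_lc_l=0$. This proves \eqref{eq:opt}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
By Lemma~\ref{lem:var}, it remains to compare $(P,0,H_0)$ with $(I,0,H_0)$. Put
$P_t=((1-t)P^2+tI)^{1/2}$ for $t\in[0,1]$. The pairs $(P_t,0)$ are critical with uniform
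constants, and $\dot P_t$ is bounded and commutes with $P_t$. We let $\mu$ and $z_k$
depend on $t$ through $P_t$, and we drop the subscript $t$. Then
\[
 \avg{\dot PP}=0,\qquad\avg{\dot PP^2}=\frac{\dot\mu}3,\qquad
 \dot z_k=\frac{\dot\mu}{3\mu}z_k .
\]
By \eqref{eq:G} and \eqref{eq:N},
\[
 \frac1L\frac{\dd}{\dd t}\E f(\cN)
 =\sum_kc_k\big\langle(\avg{\dot P}+\dot z_k-\dot PP^{-2})\,\E[f'G_k^\circ]\big\rangle .
\]
Here we replaced $G_k$ by $G_k^\circ$, which is allowed because
$\sum_kc_k=\sum_kc_k\dot z_k=0$. We use $\avg{\E[f'G_k^\circ]}=\alpha_k+z_k\E f'$ for the
two scalars, and \eqref{eq:opt} for $\dot PP^{-2}$. Up to $O_\prec(\psi^4)$, the factor
multiplying $c_k$ is
\begin{multline*}
 (\avg{\dot P}+\dot z_k)(\alpha_k+z_k\E f')-\alpha_k\avg{\dot P}
 -\frac{\dot\mu}{3\mu}\Big(z_k\alpha_k-\frac{\E f'}L\Big)\\
 =\Big(\avg{\dot P}z_k+\frac{\dot\mu}{3\mu L}+z_k\dot z_k\Big)\E f' .
\end{multline*}
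The first two summands on the right are affine in $k$, so \eqref{eq:N} removes them. The
last is $O(\psi^4)$. Thus $\frac{\dd}{\dd t}\E f(\cN)\prec L\psi^4=L^{-1/3+4\eps}$, and we
integrate over $t\in[0,1]$.
\end{proof}

\section{Removal of the Gaussian assumption}\label{sec:comp}

This section proves Proposition~\ref{prop:comp}. Here $s=1$, and the indices range over
$a\le M<b$. We write $\partial=\partial_{ab}$ for the derivative with respect to $H$ in the
direction $\mathcal E=e_ae_b^\top+e_be_a^\top$. Put
\[
 \kappa_{ab}=L^{3/2}\E(H_X)_{ab}^3=O(1),\qquad
 v_b=L^{-1/2}\sum_a\kappa_{ab}P_{aa}e_a .
\]
Let $\cV$ consist of the basis vectors and the vectors $v_b$. It has at most $2L$
elements, all of bounded norm.

The \emph{observables} are the following functions of $H$. The first is $O_0=\cN$. The
others, denoted $O_i$ with $i\ge1$, are the real and imaginary parts of
$\vartheta^{-1}(G_k-P)_{xy}$, for all $k$ and all $x,y\in\cV$. There are $O(L^2)$ of them.
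Set
\[
 p=100/\eps,\qquad\Phi=\sum_{i\ge1}O_i^{2p}.
\]
The next lemma is deterministic.

\begin{lemma}\label{lem:der}
Suppose that $\Phi(H)\le1$. Let $n=n_1+\dots+n_j\le13$ with all $n_l\ge1$, and put
$\pi_{ab}=\prod_{l=1}^j\partial_{ab}^{n_l}O_{i_l}$ for arbitrary $i_1,\dots,i_j\ge0$. Then
$|\pi_{ab}|\lesssim\vartheta^{-n}$. If $n\ge3$ and $(n,j)\ne(3,1)$, then
\begin{equation}\label{eq:abs}
 \sum_{a,b}|\pi_{ab}|\lesssim L^2\vartheta^{5-n}.
\end{equation}
In the remaining case,
\begin{equation}\label{eq:third}
 \Big|\sum_{a,b}\kappa_{ab}\partial_{ab}^3O_i\Big|\lesssim L^{3/2-\eps/4}.
\end{equation}
\end{lemma}

\begin{proof}
Write $G$ for any $G_k$. By hypothesis, $|(G-P)_{xy}|\lesssim\vartheta$ for $x,y\in\cV$.
For $1\le c\le L$ put $d_c=\vartheta+\sum_x|P_{xc}|$, where $x$ ranges over the boundedly
many vectors that occur in $O_{i_1},\dots,O_{i_j}$. For these vectors
$|G_{xc}|\lesssim d_c\lesssim1$. Since $\|Px\|\lesssim1$ and $\vartheta\ge L^{-1/3}$,
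\begin{equation}\label{eq:d}
 \sum_cd_c^q\lesssim L\vartheta^q,\qquad
 \max_{c'}\sum_c|G_{c'c}|^q\lesssim L\vartheta^q,\qquad q=1,2,3 .
\end{equation}
We have $\partial^qG=q!\,G(\mathcal EG)^q$. Also, by \eqref{eq:N},
\[
 \partial^q\cN=-(q-1)!\sum_kc_k\big(\Tr(\mathcal EG_k)^q-\Tr(\mathcal EP)^q\big)
 =O(\vartheta).
\]
Hence each of the observables in question satisfies
\begin{equation}\label{eq:O}
 |\partial O|\lesssim d_ad_b/\vartheta,\qquad
 |\partial^qO|\lesssim(d_a^2+d_b^2)/\vartheta\qquad(q\ge1).
\end{equation}
In particular $|\pi_{ab}|\lesssim\vartheta^{-j}\le\vartheta^{-n}$.

\emph{Proof of \eqref{eq:abs}.}
If $j=n-1$, at least one factor is a first derivative, and if $j=n$, all of them are. So
\eqref{eq:O} and \eqref{eq:d} give the following bounds:
\[
\begin{array}{l|l|l}
 \text{case}&\vartheta^j|\pi_{ab}|\lesssim&\sum_{a,b}|\pi_{ab}|\lesssim\\ \hline
 j=1,\ n\ge4&d_a^2+d_b^2&L^2\vartheta\\
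 2\le j\le n-2&d_a^3+d_b^3&L^2\vartheta^{3-j}\\
 j=n-1&d_a^3d_b+d_ad_b^3&L^2\vartheta^{4-j}\\
 j=n&d_a^3d_b^3&L^2\vartheta^{6-j}
\end{array}
\]
Each entry of the last column is at most $L^2\vartheta^{5-n}$.

\emph{Proof of \eqref{eq:third}.}
Note that $L^{3/2}\vartheta\le L^2\vartheta^2\le L^{3/2-\eps/4}$. For $O_0$ we use
\[
 \Tr(\mathcal EG)^3=2G_{ab}^3+6G_{aa}G_{ab}G_{bb}.
\]
By \eqref{eq:d}, discarding $G_{ab}^3$ and replacing $G_{aa}$ by $P_{aa}$ changes the sum
by $O(L^2\vartheta^2)$. What remains is a multiple of
\[
 \sum_{a,b}\kappa_{ab}P_{aa}G_{ab}G_{bb}=\sqrt L\sum_bG_{v_bb}G_{bb}
 =\sqrt L\sum_bP_{v_bb}P_{bb}+O(L^{3/2}\vartheta).
\]
The main term does not depend on $k$, so it vanishes on summation against $c_k$.

For the other observables, expand $\partial^3G_{xy}$ into monomials. Those with a factor
$G_{ab}$ are $O((d_a^2+d_b^2)|G_{ab}|)$, and their sum is $O(L^2\vartheta^3)$. The only
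other monomials are $G_{xa}G_{bb}G_{aa}G_{by}$ and the one with $x$ and $y$ exchanged.
Replacing $G_{aa}$ by $P_{aa}$ costs $O(\vartheta\sum_{a,b}d_ad_b)=O(L^2\vartheta^3)$. By
\eqref{eq:ward}, what remains is bounded by
\[
 \sqrt L\sum_b|G_{xv_b}G_{bb}G_{by}|\lesssim L\|Gy\|
 \lesssim L\sqrt{\vartheta/\eta}=L^{3/2-\eps/4}\vartheta .
\]
Dividing by $\vartheta$ proves \eqref{eq:third}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Let $\cF(H)$ be either $f(\Phi)$ or $f(\cN)f(\Phi)$, and write
$\cF=\phi(O_0,O_1,\dots)$. The function $\phi$ and its derivatives vanish unless
$\Phi\le1$. On that set, H\"older's inequality gives
$\sum_{i\ge1}|O_i|^{2p-q}\lesssim L^{q/p}$ for $q\le13$. Hence
\[
 \sum_{i_1,\dots,i_j}|\partial_{i_1}\cdots\partial_{i_j}\phi|\lesssim L^{13/p},
 \qquad j\le13 .
\]
By the chain rule, $\partial_{ab}^n\cF$ is a linear combination of the products $\pi_{ab}$
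of Lemma~\ref{lem:der}. Its coefficients do not depend on $(a,b)$, and their absolute
values sum to $O(L^{13/p})$. So, for \emph{every} real symmetric $H$ and for
$4\le n\le12$,
\begin{equation}\label{eq:F}
\begin{gathered}
 \Big|\sum_{a,b}\kappa_{ab}\partial_{ab}^3\cF\Big|\lesssim L^{13/p+3/2-\eps/4},\qquad
 \sum_{a,b}|\partial_{ab}^n\cF|\lesssim L^{13/p+2}\vartheta^{5-n},\\
 |\partial_{ab}^{13}\cF|\lesssim L^{13/p}\vartheta^{-13}.
\end{gathered}
\end{equation}

We use the cumulant expansion \cite[Proposition~3.1]{LP}. If $h$ is a centered random
variable with cumulants $\mathfrak c_n(h)$, and $\mathfrak g$ has twelve bounded continuous
derivatives, then
\[
 \E[h\,\mathfrak g(h)]=\sum_{n=2}^{12}\frac{\mathfrak c_n(h)}{(n-1)!}\,
 \E\mathfrak g^{(n-1)}(h)+O\big(\E|h|^{13}\|\mathfrak g^{(12)}\|_\infty\big).
\]
Take $H_1$ independent of $X$, and put $H(t)=\sqrt tH_X+\sqrt{1-t}H_1$. Differentiate
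$\E\cF(H(t))$ and apply the expansion to every entry of $H_X$ and $H_1$. The second
cumulants cancel, so
\[
 \frac{\dd}{\dd t}\E\cF(H(t))=\sum_{n=3}^{12}\frac{t^{n/2-1}}{2(n-1)!}
 \sum_{a,b}\mathfrak c_n((H_X)_{ab})\,\E\partial_{ab}^n\cF
 +O\Big(L^{-9/2}\max_{a,b}\|\partial_{ab}^{13}\cF\|_\infty\Big).
\]
The third cumulant is $L^{-3/2}\kappa_{ab}$, and the $n$th is $O(L^{-n/2})$. By
\eqref{eq:F} and $\vartheta\ge L^{-1/3}$, the right side is bounded by a constant times
\[
 L^{13/p}\big(L^{-\eps/4}+L^{1/2}\vartheta^2+L^{-1/6}\big)=o(1).
\]
Therefore $\E\cF(H_X)-\E\cF(H_1)=o(1)$.

By Proposition~\ref{prop:ll}, $\Phi(H_1)\prec L^{2-\eps p}$, so $f(\Phi(H_1))=1$ with high
probability. The choice $\cF=f(\Phi)$ then shows that $\E f(\Phi(H_X))\to1$. In particular
$\Phi(H_X)\le1$ with probability $1-o(1)$, and on this event
$|\Im\avg{G_1}|\le\vartheta$. It also follows that, for $\cF=f(\cN)f(\Phi)$, the factor
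$f(\Phi)$ can be dropped from both expectations at a cost of $o(1)$. This proves the
proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
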